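# A one-paragraph proof that antichains of monomial ideals are finite

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maclagan proved that every infinite collection of monomial ideals in a polynomial ring contains two comparable ideals. We deduce this in one paragraph from Dickson's lemma with the exponent ∞ allowed, whose short proof we include. The argument consists of one maximal choice and one supremum. It uses no Ramsey theorem, no minimal bad sequence and no decomposition of ideals.

## 1. The theorem and its known proofs

Let $k$ be a field. We prove Maclagan's theorem in the following form.

**Theorem.** *Let $(I_j)_{j\in T}$ be monomial ideals of $k[x_1,\dots,x_n]$, indexed by an infinite set $T$. There is an infinite set $A\subseteq T$ such that, for each $i\in A$, we have $I_j\subseteq I_i$ for all but finitely many $j\in A$.*

In particular, every infinite collection of monomial ideals has distinct members $I\subseteq J$. This is [8, Theorem 1.1]. Taking $T=\mathbb N$ shows that every sequence of monomial ideals has a weakly decreasing subsequence.

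The earlier proofs known to me are of four kinds.

1. **Decomposition.** Maclagan [8] proves the artinian case, deduces that infinite families of artinian ideals contain infinite chains, and then uses primary decomposition. Alternatively, one writes each down-set of $\mathbb N^n$ as a finite union of boxes and uses the theorem that the finite subsets of a well-quasi-order are well-quasi-ordered. Altman and Weiermann [2] give a quantitative version of this route.
2. **Minimal bad sequences.** Aschenbrenner and Pong [4] combine induction on $n$ with Nash-Williams' minimal bad sequence argument.
3. **Better-quasi-orders.** The theorem follows from Nash-Williams' general theory; see [3].
4. **Ramsey's theorem.** Such proofs are given by Aschenbrenner and Hemmecke [3], Pelupessy [9], and Aichinger and Aichinger [1].

The simplest of these is Pelupessy's. It uses Friedman's adjacent Ramsey theorem, which it derives from the infinite Ramsey theorem for triples.

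**What is new.** The contribution is the proof in Section 2, which I have not found in the literature. It is as short as the deduction from Ramsey's theorem for triples, but its only input is Dickson's lemma. Section 3 compares the proofs and credits the ingredients.

## 2. The proof

Order $E=(\mathbb N\cup\{\infty\})^n$ coordinatewise. A set $U\subseteq E$ is an *up-set* if $a\in U$ and $a\le b$ imply $b\in U$.

**Lemma** (Dickson [5], with $\infty$ allowed).

(a) *Every sequence in $E$ has a nondecreasing subsequence.*

(b) *Every nonempty collection of up-sets of $E$ has a member that is maximal under inclusion.*

*Proof.* (a) For $n=1$, take a least term, then a least term among those after it, and so on. In general, do this for each coordinate in turn.

(b) Otherwise there are up-sets $U_0\subsetneq U_1\subsetneq\cdots$. Points $a_i\in U_{i+1}\setminus U_i$ then satisfy $a_i\not\le a_j$ for all $i<j$, contrary to (a). ∎

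For a monomial ideal $I$, let $I^{\uparrow}$ be the up-set of $E$ generated by its exponents:
$$I^{\uparrow}=\{a\in E:\ x^b\in I\text{ for some }b\in\mathbb N^n\text{ with }b\le a\}.$$

**Proof of the Theorem.** By (b), choose an infinite $A\subseteq T$ for which $\bigcap_{j\in A}I_j^{\uparrow}$ is maximal, and let $i\in A$. If for infinitely many $j\in A$ there is a monomial $x^{a_j}\in I_j\setminus I_i$, then by (a) there is an infinite $B\subseteq A$ such that $\{a_j:j\in B\}$ is a chain. Its supremum $a\in E$ lies in $I_j^{\uparrow}$ for every $j\in B$. But $a\notin I_i^{\uparrow}$, because any $b\in\mathbb N^n$ below $a$ is below some $a_j$, and $x^{a_j}\notin I_i$. So $B$ gives a strictly larger intersection than $A$, a contradiction. ∎

To spell out the claim about $b$: each of its $n$ coordinates is finite, so is reached or exceeded by some member of the chain. The largest of these $n$ members lies above $b$.

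## 3. Comparison and credit

**The Ramsey proof.** In its shortest form, the argument of [9] runs as follows. Suppose there is a monomial $x^{a(i,j)}\in I_j\setminus I_i$ for all $i<j$. For $i<j<l$, some coordinate of $a(i,j)$ exceeds the same coordinate of $a(j,l)$. Colour the triple by such a coordinate. An infinite monochromatic set then gives an infinite strictly decreasing sequence in $\mathbb N$.

This leaves the main work to the infinite Ramsey theorem for triples. The usual proof of that theorem is an infinite recursion which invokes Ramsey's theorem for pairs at every stage, and each invocation is another infinite recursion. Section 2 has no such nested construction and quotes no result without proof.

Moreover, our input is something that any proof of the Theorem must establish anyway. Part (a) of the Lemma is the subsequence form of the Theorem for the ideals $(x_1^{a_1+1},\dots,x_n^{a_n+1})$, where $x^\infty=0$, and part (b) follows at once from (a).

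**Maclagan's proof.** The idea of enlarging the intersection of an infinite subfamily is Maclagan's. She uses it in the artinian case [8, Lemma 5.1], where only finitely many monomials lie outside $I_i$, so infinitely many of the $a_j$ coincide.

For general ideals the $a_j$ can escape to infinity, and the ordinary intersection need not grow. For example, every infinite subfamily of
$$(x),\ (y),\ (y^2),\ (y^3),\ \dots$$
has intersection $0$, although $(x)$ contains none of the other ideals. However, the point $(0,\infty)$ lies in every $(y^j)^{\uparrow}$ and not in $(x)^{\uparrow}$. The observation behind Section 2 is that the $a_j$ need not coincide, since the supremum of a chain of them serves equally well. This removes the artinian lemma, the corollary on chains, primary decomposition, and the extraction over each associated prime.

**Infinite exponents.** The set $E$ is classical: it parametrizes the nonempty directed down-sets of $\mathbb N^n$, that is, the boxes [6]. It is also known that the increasing sequences of a well-quasi-order determine whether its down-sets are well-quasi-ordered; see Pouzet and Sauer [7]. The standard way to use boxes needs two further results, the finite decomposition of down-sets and the theorem on finite subsets mentioned in Section 1. Our proof needs neither. It does not even use that the $I_j$ are finitely generated.

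## 4. The same argument for products

Maclagan states the following generalization without proof and attributes it to Farley and Schmidt [8, §4]. It is proved in [4] using Higman's lemma. The paragraph in Section 2 proves it too.

**Proposition.** *Let $P$ and $Q$ be posets with no infinite antichains and no infinite descending chains. If neither has an infinite antichain of up-sets under inclusion, then $P\times Q$ has none.*

*Proof.* We use the standard fact that a poset has property (a) if and only if it has no infinite antichain and no infinite descending chain [4, §1]. As in the Lemma, (a) passes to finite products and implies (b).

Thus $P$, $Q$ and $P\times Q$ satisfy (a) and (b). By complementation, the poset $\mathcal D(P)$ of down-sets of $P$ has no infinite antichain and, by (b), no infinite descending chain. The same holds for $\mathcal D(Q)$. Hence $E=\mathcal D(P)\times\mathcal D(Q)$ satisfies (a) and (b).

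For an up-set $I$ of $P\times Q$, define the up-set
$$I^{\uparrow}=\{(C,D)\in E:\ (C\times D)\cap I\ne\emptyset\}.$$
Now repeat the proof of the Theorem. Given a chain of points $(p_j,q_j)\in I_j\setminus I_i$ for $j\in B$, replace the supremum by the pair $(C,D)$ of down-sets generated by the $p_j$ and by the $q_j$. This pair lies in $I_j^{\uparrow}$ for all $j\in B$. It does not lie in $I_i^{\uparrow}$, because every point of $C\times D$ is below some $(p_j,q_j)$. This contradicts maximality as before. ∎
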